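# Ground States of Lattice Models with a Sign Problem via Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact reinforcement learning (RL) formulation of the ground state problem for every Hamiltonian on a lattice of spins, removing the assumption that it is stoquastic. States are described by product vectors, an action is a choice of basis for one spin, and costs are real and additive. The optimal cost gives the ground state energy. At long horizons the optimal value function gives the log modulus of the wavefunction on product states, which determines its signs and phases. Every policy yields a lower bound on the energy that can be evaluated from polynomially many samples, whatever the average sign or spectral gap. The residuals of a critic along sampled trajectories certify the energy from both sides. We do not claim that good policies are always easy to find.

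## 1. Introduction

The ground state of $N$ quantum spins has $2^N$ components, so methods for large systems must rely on compression or sampling. Sampling is easiest when the Hamiltonian is *stoquastic*, meaning that its off-diagonal elements are non-positive. Frustrated magnets and most models of fermions are not of this kind. Their path weights cancel, and the number of samples needed typically grows exponentially. This is the sign problem.

Neural networks provide a flexible means of compression (Carleo and Troyer, 2017), and RL provides a way to train them. Following the continuum treatment of Barr et al. (2020), Gispen and Lamacraft (2020) showed that the logarithm of a stoquastic ground state is the optimal value function of a Markov decision process. Duque et al. (2026) identified variational Monte Carlo with a policy gradient, again for stoquastic Hamiltonians, and handled phases through a separate surrogate loss. For diffusions, Villanueva (2026) has extended path integral control to complex controls. RL has also been used to select semidefinite relaxations that bound the energy from below (Requena et al., 2021).

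To our knowledge, no earlier work gives a decision process for a general lattice Hamiltonian whose value function is the log modulus of the wavefunction. Here we construct one. The key is an identity for $2\times2$ complex matrices that replaces the Gibbs variational formula when amplitudes can cancel.

Section 2 collects the background, and Section 3 presents the formulation. Section 4 uses it to certify the predictions of neural networks, and Section 5 concludes. Complete proofs are in the appendices.

## 2. Theoretical Background

We first fix the models and recall where positivity enters the stoquastic theory. We then set up a stochastic representation that does not need positivity, and describe its antecedents.

### 2.1 Models

We consider any Hermitian operator on $(\mathbb C^2)^{\otimes N}$, given in the form

$$H=\sum_{m=1}^M P_m ,$$

where each $P_m$ is a tensor product of single-spin operators. With $M$ polynomial in $N$, this includes all Hamiltonians with few-body interactions, and lattice fermions after a Jordan–Wigner transformation.

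Let $E_0$ be the ground state energy. Fix $C$ above the spectrum of $H$, for example $C=1+\sum_m\|P_m\|$, and put

$$K=C-H,\qquad \lambda=C-E_0,\qquad \mathcal Z=\operatorname{tr}K^T$$

for an integer $T\ge1$. The eigenvalues of $K$ lie in $(0,\lambda]$, so $\lambda^T\le\mathcal Z\le2^N\lambda^T$. Equivalently,

$$C-\mathcal Z^{1/T}\le E_0\le C-2^{-N/T}\mathcal Z^{1/T}. \tag{1}$$

No spectral gap is involved. A matrix element of $K$ between two product states takes $O(MN)$ arithmetic operations.

### 2.2 The Bellman equation without a sign problem

If $H$ is stoquastic and irreducible, the entries of $K$ are non-negative and the ground state $\varphi_0$ is positive. Apply the Gibbs formula $\log\sum_i w_i=\max_\pi\sum_i\pi_i\log(w_i/\pi_i)$ to $K\varphi_0=\lambda\varphi_0$. This gives

$$\log\varphi_0(s)+\log\lambda=\max_{\pi}\ \mathbb E_{s'\sim\pi}\left[\log\frac{K_{ss'}}{\pi(s')}+\log\varphi_0(s')\right]. \tag{2}$$

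This is the discrete time formulation of Gispen and Lamacraft, a linearly solvable problem in the sense of Todorov (2009).

The Gibbs formula requires $w_i\geq0$, and discarding the signs changes the answer. For the antiferromagnet $\sum_{i<j}(X_iX_j+Y_iY_j+Z_iZ_j)$ on a triangle, $E_0=-3$. Reversing the signs of the off-diagonal elements gives $-5$.

### 2.3 A stochastic representation of the trace

Let $\xi=(\xi_1,\xi_2)$ be uniform on the unit sphere of $\mathbb C^2$. Then $t=\xi_2/\xi_1$ is the stereographic coordinate of a uniform point on the Bloch sphere. For an invertible $2\times2$ matrix $g$, define

$$Q(g,t)=g\begin{pmatrix}1&1/t\\ t&1\end{pmatrix}g^{-1}=|a\rangle\langle b|,\qquad |a\rangle=g\begin{pmatrix}1\\ t\end{pmatrix},\quad \langle b|=(1,\ 1/t)\,g^{-1}. \tag{3}$$

We have $\mathbb E|t|=\mathbb E|1/t|=\pi/2$, and the phase of $t$ is uniform. Hence $\mathbb E\,Q(g,t)=I$. Each basis $g$ therefore gives a resolution of the identity into matrices of rank one.

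Insert one such matrix $Q_{\tau,i}$ for each spin $i$ next to each factor of $K$ in $\mathcal Z$. This makes $n=NT$ insertions. Writing $\bigotimes_iQ_{\tau,i}=|a_\tau\rangle\langle b_\tau|$, we obtain the weight

$$F=\operatorname{tr}\big(K|a_T\rangle\langle b_T|\cdots K|a_1\rangle\langle b_1|\big)=\langle b_1|K|a_T\rangle\prod_{\tau=2}^{T}\langle b_\tau|K|a_{\tau-1}\rangle . \tag{4}$$

It is linear in each inserted matrix, and it equals $\mathcal Z$ when all of them are replaced by $I$. For fixed bases, $\mathbb EF=\mathcal Z$, but this average has a sign problem. We will average $\log|F|$ instead.

### 2.4 Complex contours and interactive proofs

Choosing $g$ amounts to choosing a complex contour in a coherent state path integral. Contours and stochastic gauges are established tools against the sign problem (Deuar and Drummond, 2002; Mooney et al., 2021; Alexandru et al., 2022). Optimized contours aim to reduce $\mathbb E|F|$, which bounds $\mathcal Z$ by the triangle inequality. That average may be dominated by rare samples.

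The closest earlier constructions come from complexity theory, where the sum-check protocol (Lund et al., 1992) verifies a large sum by randomizing one variable at a time. Aharonov et al. (2013) verify the trace of a polynomial in $H$ using random single-qubit projections. Aharonov and Green (2017) verify circuit amplitudes using reduced matrices and random single-qubit unitaries. We borrow the structure of these protocols.

Aharonov and Green observe that a dishonest prover in their protocol can shrink its error by a constant factor per round. Green (2021) analyzes this obstruction for random maps of norm at most one. Bitan et al. (2025) study an approximate sum-check over the complex numbers.

General complexity results already imply that some succinct decision process encodes $E_0$ (Papadimitriou, 1985). Our contribution is an exact variational identity, with no loss per round and with the wavefunction as its value function. It uses the fact that the matrices (3) are unbounded.

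## 3. Reinforcement learning for general ground states

We treat one spin first and then iterate. It is convenient to minimize a cost, which is the negative of a reward.

### 3.1 Transforming a single spin

Let $R$ be a complex $2\times2$ matrix with $\operatorname{tr}R\ne0$, and define $p,q$ by

$$g^{-1}Rg=(\operatorname{tr}R)\begin{pmatrix}*&p\\ q&*\end{pmatrix}.$$

Then

$$\operatorname{tr}\big(Q(g,t)R\big)=(\operatorname{tr}R)\,(1+pt+q/t). \tag{5}$$

**Lemma 1.** *For all $p,q\in\mathbb C$ we can write $\log|1+pt+q/t|=A+W$, where*

$$A=\tfrac12\log\Big(|p|^2+|q|^2+\tfrac12+\tfrac12|1-4pq|\Big),\qquad 0\le A\le\tfrac12\log\big(1+(|p|+|q|)^2\big), \tag{6}$$

*and the random variable $W$ satisfies*

$$\mathbb EW=0,\qquad \mathbb Ee^{sW}\le(1-4s^2)^{-1/2}\quad\text{for }|s|<\tfrac12. \tag{7}$$

*For every $R$ with $\operatorname{tr}R\neq0$, some $g$ gives $A=0$. Therefore*

$$\log|\operatorname{tr}R|=\min_g\ \mathbb E\log\big|\operatorname{tr}\big(Q(g,t)R\big)\big| . \tag{8}$$

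*If $R$ is diagonalizable, an eigenbasis gives $A=W=0$.*

The idea is to factor the quadratic into two linear forms and use rotation invariance; see Appendix A. Such averages are classical variants of the Mahler measure (Mahler, 1960; Bost et al., 1994), and (8) is in the spirit of Poletsky's (1991) variational formulas for plurisubharmonic functions.

Two features matter below. First, $\log|\mathbb E(\cdot)|$ is bounded *above* by $\mathbb E\log|\cdot|$, the reverse of Jensen's inequality for positive weights. Second, the bound (7) does not depend on $R$ or $g$.

### 3.2 Transforming the trace

An episode consists of $T$ sweeps, each visiting the spins $1,\dots,N$ in order.

- **Actions.** At spin $i$ of sweep $\tau$, the agent chooses an invertible $2\times2$ matrix $g$.
- **Transitions.** The environment draws a fresh $t$ and records the two vectors in (3).
- **States.** A state $x$ contains the sweep number $\tau$, the number $i<N$ of spins already visited, and the vectors drawn so far in this sweep. For $\tau\ge2$ it also contains $\langle b_1|$ and $|a_{\tau-1}\rangle$. Apart from the clock, this is $O(N)$ complex numbers.
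- **Costs.** Each step has a weight $\omega$ and a cost $\log|\omega|$. The last step of sweep $\tau\geq2$ carries the factor $\langle b_\tau|K|a_{\tau-1}\rangle$. The last step of the episode also carries $\langle b_1|K|a_T\rangle$. All other weights are $1$.

The total cost is $G=\log|F|$. The environment can be simulated with $O(MN)$ operations per sweep and does not need to know $E_0$. A policy may be randomized and may depend on the whole history, but it chooses $g$ before the corresponding $t$ is drawn.

Let $S=Q_{\tau,1}\otimes\dots\otimes Q_{\tau,i}\otimes I\otimes\dots\otimes I$. Define the *amplitude* of a state by

$$\Psi(x)=\begin{cases}\operatorname{tr}(K^TS)&\tau=1,\\ \langle b_1|K^{T-\tau+1}SK|a_{\tau-1}\rangle&\tau\ge2,\\ 1&\text{at the terminal state.}\end{cases} \tag{9}$$

Placing a matrix $Q$ on spin $i+1$ in $S$ changes $\Psi(x)$ into a linear function of $Q$. Write this function as $\operatorname{tr}(QR(x))$, which defines a $2\times2$ matrix $R(x)$. For a transition $x\to x'$ we then have

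$$\operatorname{tr}R(x)=\Psi(x),\qquad \omega\,\Psi(x')=\operatorname{tr}\big(Q(g,t)R(x)\big). \tag{10}$$

In view of (10), the identity (8) is a Bellman equation.

**Theorem 2.** *The following hold for every Hamiltonian $H$.*

*(a) Under every policy, all states visited have $\Psi(x)\ne0$ almost surely. At any such state the optimal value function is $U^*(x)=\log|\Psi(x)|$, and*

$$U^*(x)=\min_g\ \mathbb E\big[\log|\omega|+U^*(x')\big]. \tag{11}$$

*A deterministic Markov policy is optimal, and*

$$\min_\pi\mathbb E_\pi G=\log\operatorname{tr}(C-H)^T. \tag{12}$$

*(b) Play episodes with $T=1,2,3,\dots$ in succession, and record the average cost per sweep at the end of each episode. Under every policy its limit inferior is almost surely at least $\log(C-E_0)$. Under the optimal policy it converges almost surely to $\log(C-E_0)$.*

*(c) At the start of a sweep $\tau\geq2$, put $\ell=T-\tau+2$ and $a=a_{\tau-1}$. Then $U^*=\log|\langle b_1|K^\ell|a\rangle|$. Let $\Pi_0$ project onto the ground space. Almost surely $\langle b_1|\Pi_0\ne0$, and for fixed $b_1$ and $a$,*

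$$U^*-\ell\log\lambda\longrightarrow\log|\langle b_1|\Pi_0|a\rangle|\qquad(\ell\to\infty).$$

*For a unique ground state, this limit is $u(a)=\log|\langle\varphi_0|a\rangle|$ up to a constant. The function $u$ determines $\varphi_0$ up to a global phase. Wherever it is finite, it solves the stationary equation*

$$u(a)+\log\lambda=\min\ \mathbb E\big[\log|\langle b'|K|a\rangle|+u(a')\big], \tag{13}$$

*where the minimum is over policies for one sweep, with outcome $|a'\rangle\langle b'|$.*

The proof is in Appendix B. Equation (13) is the counterpart of (2) for arbitrary Hamiltonians. If $H$ is stoquastic and $a$ is a spin configuration $s$, then $u$ is the value function $\log\varphi_0(s)$ of Gispen and Lamacraft. Excited states also solve (13), with their own eigenvalues. The episodic problem is what selects the ground state.

### 3.3 Why the formulation has to change

Compared with (2), the maximum has become a minimum and spin configurations have become product states. Both changes are forced, in the following sense. An action replaces a vector $y$, such as $K|a\rangle$, by a random simpler vector $z$. We ask that it give a valid bound whatever the unknown wavefunction may be.

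**Proposition 3.** *Let $y\neq0$ be a vector, $z$ a random unit vector and $r$ a real number.*

*(a) If $\log|\langle\varphi|y\rangle|\ge r+\mathbb E\log|\langle\varphi|z\rangle|$ for all $\varphi$, then $z$ is almost surely parallel to $y$.*

*(b) If $\log|\langle\varphi|y\rangle|\le r+\mathbb E\log|\langle\varphi|z\rangle|$ for all $\varphi$, then every subspace not containing $y$ contains $z$ with probability zero.*

The proof is in Appendix D. The actions in (2) satisfy the inequality in (a), but only for positive $\varphi$. Once all complex $\varphi$ are allowed, only the trivial action survives. By (b), a nontrivial action in a minimization cannot be confined to spin configurations, or to any countable set of states.

## 4. Application: certified neural quantum states

A network can represent the policy directly. It can also output an estimate $\hat R(x)$ of the matrix $R(x)$, in which case the agent plays an eigenbasis of $\hat R(x)$. We now show what can be deduced from running such a network, with no assumption about its training.

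### 4.1 Errors of approximate policies

Let $A_j$ and $W_j$ be the quantities of Lemma 1 at step $j$. Appendix B shows that every policy satisfies

$$G=\log\mathcal Z+\sum_{j=1}^nA_j+\sum_{j=1}^nW_j. \tag{14}$$

Taking expectations gives an explicit case of the performance difference lemma (Kakade and Langford, 2002): the excess cost is $\mathbb E\sum_jA_j$.

Suppose that $g$ diagonalizes $\hat R$ and that, in Frobenius norm,

$$\|g^{-1}(\hat R-R)g\|\le\varepsilon\,|\Psi(x)|. \tag{15}$$

Then $|p|^2+|q|^2\le\varepsilon^2$, so (6) gives $A\le\varepsilon^2$. Local errors therefore enter quadratically, and they add along the trajectory.

### 4.2 Certificates

**Theorem 4.** *Fix an integer $k\geq1$ and a number $L>0$, and put*

$$\Delta=\sqrt{8nL/k}+2L/k.$$

*Play $k$ episodes with any policy, which may be updated during play. Let $F_1,\dots,F_k$ be their weights and $\bar G$ their mean cost. Each of the following statements holds with probability at least $1-e^{-L}$.*

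*(a) $E_0\ge E_{\rm low}$, where $E_{\rm low}=C-\exp\big((\bar G+\Delta)/T\big)$.*

*(b) If the policy always has $A_j\le\varepsilon^2$, then $E_{\rm low}\ge E_0-\lambda(e^\theta-1)$, where $\theta=N\varepsilon^2+(N\log2+2\Delta)/T$.*

*(c) For a prediction $\hat{\mathcal Z}>0$ fixed before play,*

$$\big|\mathcal Z/\hat{\mathcal Z}-1\big|\le\eta,\qquad\text{where}\quad\eta=e^{\Delta}\prod_{r=1}^k\big|F_r/\hat{\mathcal Z}-1\big|^{1/k}.$$

*If $\eta<1$, this implies*

$$C-\big((1+\eta)\hat{\mathcal Z}\big)^{1/T}\le E_0\le C-\big(2^{-N}(1-\eta)\hat{\mathcal Z}\big)^{1/T}. \tag{16}$$

The proof is in Appendix C. For example, take $0<\gamma\le1$, $T=\lceil N/\gamma\rceil$ and $k=\lceil L/\gamma\rceil$. A policy with $\varepsilon^2\le\gamma/N$ then gives $\theta\le12\gamma$. It certifies $E_0$ from below to within $\lambda(e^{12\gamma}-1)$, using $kT$ sweeps. A worse policy gives a weaker bound, but the confidence level is the same.

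Part (c) has a direct meaning in RL. Let $\hat\Psi$ be any nonvanishing complex *critic*, equal to $\hat{\mathcal Z}$ at the initial state and to $1$ at the terminal state. Define its temporal difference residuals by

$$1+\delta_j=\frac{\omega_j\hat\Psi(x_j)}{\hat\Psi(x_{j-1})}.$$

By (10), these vanish for the exact amplitude and eigenbasis actions. For any critic the product telescopes:

$$F/\hat{\mathcal Z}=\prod_j(1+\delta_j).$$

Now take $k\ge8nL$, so that $\Delta\le5/4$. Suppose that $\sum_j|\delta_j|\le1/10$ in every observed episode. Then

$$\eta\le e^{5/4}(e^{1/10}-1)<1/2,$$

and (16) confines $E_0$ to an interval of width at most $\lambda\big((3\cdot2^N)^{1/T}-1\big)$.

### 4.3 Advantages and limitations

The first advantage is that evaluating a policy has no sign problem. The error bar $\Delta$ is known in advance and is the same for every Hamiltonian and every policy. It does not involve an average sign, a mixing time or an overlap with the ground state.

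The second is that small residuals on sampled trajectories certify a global quantity. In variational Monte Carlo, a nearly constant sampled local energy can come from an excited or metastable state. Theorem 4(c) excludes this without any assumption that the policy explores the state space.

The difficulty now lies in representing and finding the policy. Suppose that every Hamiltonian had a near-optimal policy given by a circuit of polynomial size, in the finite precision setting of Appendix E. Theorem 4, applied to classical Hamiltonians, would then give $\mathrm{coNP}\subseteq\mathrm{MA}$ and collapse the polynomial hierarchy (Boppana et al., 1987).

In addition, the accuracy in (15) is relative to $\Psi(x)$ and is measured in the basis $g$. It may require many digits near a node of the wavefunction. We have no bound on the condition numbers of the optimal bases, although Appendix E gives a variant whose optimal actions have polynomial bit length. Finally, the optimal policy depends on the clock, so it is not simply read off from $\varphi_0$.

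## 5. Conclusion

We have shown that the ground state problem of any spin Hamiltonian is exactly a Markov decision problem with local actions and real additive costs. Table 1 compares it with the stoquastic formulations.

| | Gispen and Lamacraft (2020) | This work |
|---|---|---|
| Hamiltonians | Stoquastic | All |
| States | Spin configurations | Product vectors and a clock |
| Action | Transition probabilities or rates | Basis of one spin |
| Value function | $\log\varphi_0(s)$ | $\log\lvert\langle\varphi_0\vert a\rangle\rvert$ at long horizons |
| Bound on $E_0$ | Upper, in the infinite horizon versions | Lower; two-sided with a critic |

*Table 1: The stoquastic and general formulations.*

The proofs use only linearity in each inserted matrix. They therefore also apply to discretized thermal traces and real time amplitudes. We report no experiments, and it remains to be seen for which frustrated models a network can learn a useful policy.

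## Appendix A. Proof of the single spin identity

We prove Lemma 1. Every binary quadratic form over $\mathbb C$ factors, so

$$\xi_1\xi_2(1+pt+q/t)=q\xi_1^2+\xi_1\xi_2+p\xi_2^2=(u_1\xi_1+u_2\xi_2)(v_1\xi_1+v_2\xi_2),$$

where

$$u_1v_1=q,\qquad u_2v_2=p,\qquad u_1v_2+u_2v_1=1.$$

In particular $u$ and $v$ are nonzero. Let $\hat u,\hat v$ be the corresponding unit vectors, and write $\hat u\cdot\xi=\hat u_1\xi_1+\hat u_2\xi_2$. Then $\log|1+pt+q/t|=A+W$ with

$$A=\log(\|u\|\|v\|),\qquad W=\log\frac{|\hat u\cdot\xi|\,|\hat v\cdot\xi|}{|\xi_1|\,|\xi_2|}. \tag{17}$$

**The constant term.** We have $(u_1v_2-u_2v_1)^2=1-4pq$. By the parallelogram law,

$$\|u\|^2\|v\|^2=|p|^2+|q|^2+|u_1v_2|^2+|u_2v_1|^2=|p|^2+|q|^2+\tfrac12+\tfrac12|1-4pq|.$$

Since $1-4|pq|\le|1-4pq|\le1+4|pq|$, this lies between $1+(|p|-|q|)^2$ and $1+(|p|+|q|)^2$. This proves (6).

**The fluctuation.** The variable $|\xi_1|^2$ is uniform on $[0,1]$. By unitary invariance, so are $|\xi_2|^2$, $|\hat u\cdot\xi|^2$ and $|\hat v\cdot\xi|^2$. Hence $W$ is integrable and $\mathbb EW=0$. For $|s|<1/2$,

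$$\mathbb E|\hat u\cdot\xi|^{4s}=\frac1{1+2s},\qquad \mathbb E|\xi_1|^{-4s}=\frac1{1-2s},$$

and likewise for the other two factors. Hölder's inequality with four equal exponents gives

$$\mathbb Ee^{sW}\le(1+2s)^{-1/2}(1-2s)^{-1/2},$$

which is (7).

**Attainment.** If $R$ is diagonalizable, an eigenbasis gives $p=q=0$, so $A=W=0$. Otherwise $R/\operatorname{tr}R-I/2$ is a nonzero nilpotent matrix. All such $2\times2$ matrices are similar, so we can choose $g$ with

$$\frac{g^{-1}Rg}{\operatorname{tr}R}=\frac I2+\frac12\begin{pmatrix}\mathrm i&1\\1&-\mathrm i\end{pmatrix}.$$

Then $p=q=1/2$, and (6) gives $A=0$. In both cases $g$ is obtained from $R$ by solving quadratic and linear equations, so it can be chosen measurably. ∎

## Appendix B. Proof of the reinforcement learning formulation

### B.1 Iterating the identity

**Lemma 5.** *Let $\Phi(Q_1,\dots,Q_n)$ be a complex function that is affine in each $2\times2$ argument, with $\Phi(I,\dots,I)\ne0$. Let $Q_j=Q(g_j,t_j)$ be generated by any policy. Then almost surely*

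$$\log|\Phi(Q_1,\dots,Q_n)|=\log|\Phi(I,\dots,I)|+\sum_jA_j+\sum_jW_j.$$

*Here $A_j\ge0$ is determined before $t_j$ is drawn, and $W_j$ satisfies (7) conditionally on everything that precedes that draw. Some policy has $A_j=0$ for all $j$.*

*Proof.* Put $\Phi_j=\Phi(Q_1,\dots,Q_j,I,\dots,I)$. Given $Q_1,\dots,Q_{j-1}$, the function

$$Q\mapsto\Phi(Q_1,\dots,Q_{j-1},Q,I,\dots,I)$$

has the form $\kappa+\operatorname{tr}(QR')$. Both $I$ and $Q(g,t)$ have trace $2$. With $R_j=R'+\kappa I/2$ we therefore have

$$\operatorname{tr}R_j=\Phi_{j-1},\qquad \operatorname{tr}(Q_jR_j)=\Phi_j.$$

If $\Phi_{j-1}\ne0$, then by (5) $\Phi_j$ vanishes for at most two values of $t_j$. By induction, all $\Phi_j$ are almost surely nonzero. Lemma 1 gives $\log|\Phi_j|=\log|\Phi_{j-1}|+A_j+W_j$, and we sum over $j$. Choosing $g_j$ to attain (8) for $R_j$ gives $A_j=0$. ∎

The negative part of $\log|\Phi(Q_1,\dots,Q_n)|$ is thus integrable. Its expectation is well defined, possibly $+\infty$, and is at least $\log|\Phi(I,\dots,I)|$.

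### B.2 Concentration

Let $W_1,\dots,W_d$ satisfy (7), each conditionally on the past. Then for either sign and any $L>0$,

$$\Pr\Big(\pm\sum_{j=1}^dW_j\ge\sqrt{8dL}+2L\Big)\le e^{-L}. \tag{18}$$

Indeed, for $0<s<1/2$ we have

$$-\tfrac12\log(1-4s^2)\le\frac{2s^2}{1-4s^2}\le\frac{2s^2}{1-2s}.$$

Successive conditioning and Markov's inequality bound the probability in (18) by

$$\exp\Big(\frac{2ds^2}{1-2s}-s\big(\sqrt{8dL}+2L\big)\Big).$$

For $s=h/(1+2h)$ with $h=\sqrt{L/(2d)}$, the exponent equals $-L$.

### B.3 Proof of Theorem 2

**(a)** Fix a state $x$ with $\Psi(x)\ne0$, and let $\Phi$ be the product of all weights still to come. In the first sweep, $\Phi$ is the trace in (4). In a sweep $\tau\ge2$,

$$\Phi=\langle b_1|K\,|a_T\rangle\langle b_T|\,K\cdots K\,|a_\tau\rangle\langle b_\tau|\,K|a_{\tau-1}\rangle .$$

In both cases $\Phi$ is linear in each matrix still to be drawn. It equals $\Psi(x)$ when these matrices are replaced by $I$. The remaining cost is $\log|\Phi|$, so Lemma 5 gives $U^*(x)=\log|\Psi(x)|$.

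Each matrix $R_j$ in Lemma 5 is a nonzero multiple of $R$ at the current state, and rescaling does not change $p$ or $q$. The minimizing action therefore depends only on that state. Equation (11) follows from (8) and (10).

At the initial state $\Psi=\mathcal Z>0$, which gives (12) and (14). By (5) and (10), a state of nonzero amplitude leads to another almost surely.

**(b)** The first $k$ episodes contain $D_k=k(k+1)/2$ sweeps. Since $\lambda^T\le\operatorname{tr}K^T\le2^N\lambda^T$, we have

$$0\le\sum_{T=1}^k\log\operatorname{tr}K^T-D_k\log\lambda\le kN\log2 .$$

Apply (18) with $d=ND_k$ and $L=2\log(k+1)$. By the Borel–Cantelli lemma, the sum of all $W_j$ in these episodes is almost surely $o(D_k)$. The claim now follows from (14), because $A_j\ge0$ with equality under the optimal policy.

**(c)** The formula for $U^*$ is (9) with $S=I$. The limit follows from $(K/\lambda)^\ell\to\Pi_0$.

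To see that $\langle b_1|\Pi_0\ne0$, take a ground state vector and contract its spins one at a time with the rows $(1,1/t)g^{-1}$. A nonzero tensor becomes zero for at most one value of $t$. The final contraction is thus almost surely nonzero.

Equation (13) is Lemma 5 applied to

$$\Phi=\langle\varphi_0|(Q_1\otimes\dots\otimes Q_N)K|a\rangle=\langle\varphi_0|a'\rangle\langle b'|K|a\rangle,$$

for which $\Phi(I,\dots,I)=\lambda\langle\varphi_0|a\rangle$.

Finally, $\langle\varphi_0|a\rangle$ is a polynomial in the $2N$ components of $a$, and its coefficients are the conjugated amplitudes of $\varphi_0$. If two nonzero polynomials have the same modulus, their ratio is holomorphic with modulus one on an open set, and hence is constant. So $u$ determines $\varphi_0$ up to a phase. ∎

## Appendix C. Proof of the certificates

We prove Theorem 4. Averaging (14) over the episodes gives

$$\bar G=\log\mathcal Z+\frac1k\sum A_j+\frac1k\sum W_j,$$

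where the sums run over all $kn$ steps. The conditional bound (7) holds at every step, however the policy is updated. By (18) with $d=kn$, each of the inequalities

$$\frac1k\sum W_j\ge-\Delta,\qquad \frac1k\sum W_j\le\Delta$$

holds with probability at least $1-e^{-L}$.

The first inequality gives $T\log\lambda\le\log\mathcal Z\le\bar G+\Delta$, which is (a).

If $A_j\le\varepsilon^2$, the second gives

$$\bar G+\Delta\le T\log\lambda+N\log2+NT\varepsilon^2+2\Delta=T(\log\lambda+\theta),$$

which is (b).

For (c), there is nothing to prove about $\eta$ if $\mathcal Z=\hat{\mathcal Z}$. Otherwise apply Lemma 5 in each episode to $\Phi=F-\hat{\mathcal Z}$, which is affine in each argument. The argument for (a) shows that, with probability at least $1-e^{-L}$,

$$\log|\mathcal Z-\hat{\mathcal Z}|\le\frac1k\sum_r\log|F_r-\hat{\mathcal Z}|+\Delta .$$

This is the stated bound. Combining it with (1) gives (16). ∎

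## Appendix D. Proof of the obstruction

We prove Proposition 3. Since $z$ is a unit vector, $\mathbb E\log|\langle\varphi|z\rangle|$ is well defined in $[-\infty,\infty)$.

**(a)** The average of $\log|\langle\varphi|z\rangle|$ over unit vectors $\varphi$ is finite and independent of $z$. By Fubini's theorem, we can fix $\varphi$ with $\mathbb E\log|\langle\varphi|z\rangle|>-\infty$.

Let $\langle\chi|y\rangle=0$. Apply the hypothesis to $\langle\varphi|+\zeta\langle\chi|$ and average over the circle $|\zeta|=\rho$. Jensen's formula gives

$$\log|\langle\varphi|y\rangle|\ge r+\mathbb E\log\max\big(|\langle\varphi|z\rangle|,\ \rho|\langle\chi|z\rangle|\big).$$

By monotone convergence, the right side tends to $+\infty$ as $\rho\to\infty$ unless $\langle\chi|z\rangle=0$ almost surely. Letting $\chi$ run over a basis of $y^\perp$ proves the claim.

**(b)** If a subspace does not contain $y$, some $\langle\varphi|$ vanishes on it while $\langle\varphi|y\rangle\neq0$. If $z$ lay in that subspace with positive probability, the right side of the hypothesis would be $-\infty$ and the left side finite. ∎

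## Appendix E. Finite precision

**Rounded noise.** Suppose that the entries of $K$ and of the actions have rational real and imaginary parts. Replace each $\xi$ by a rational vector $\tilde\xi$ with nonzero entries and $\|\tilde\xi-\xi\|\le\nu\le1/4$, and use $t=\tilde\xi_2/\tilde\xi_1$. The weight $F$ can then be computed exactly.

The decomposition (17) still holds, with $\tilde\xi$ in place of $\xi$ in $W$. At any step, all four of $|\hat u\cdot\xi|$, $|\hat v\cdot\xi|$, $|\xi_1|$, $|\xi_2|$ are at least $\sqrt\nu$ except with probability at most $4\nu$. When this holds, rounding multiplies each by a factor in $[1-\sqrt\nu,1+\sqrt\nu]$. It then changes $W$ by at most $8\sqrt\nu$ and leaves the amplitude nonzero.

The unrounded variables $W_j$ still satisfy (7) conditionally; we set them to zero after the first exceptional step. Theorem 4 therefore remains valid with $\Delta$ increased by $8n\sqrt\nu$ and the failure probability increased by $4kn\nu$. Each draw needs only $O(L+\log(kn))$ bits.

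**Actions of polynomial length.** Let $F^{(j)}$ denote (4) with the insertions after step $j$ replaced by $I$. Then

$$F^{(j)}=F^{(j-1)}+\alpha_jt_j+\beta_j/t_j,$$

where $\alpha_j$ and $\beta_j$ are determined before $t_j$ is drawn. Allow the agent also to announce two numbers $\hat\alpha_j,\hat\beta_j$, in the manner of the prover of Aharonov and Green (2017). The environment keeps the offset

$$y_j=\sum_{l\le j}\big(\hat\alpha_lt_l+\hat\beta_l/t_l\big).$$

The increments of $F^{(j)}-y_j$ again have the form $\alpha t_j+\beta/t_j$, so Lemma 1 applies at each step. Theorem 4 then holds with $F-y_n$ in place of $F$.

The policy $g_j=I$, $\hat\alpha_j=\alpha_j$, $\hat\beta_j=\beta_j$ gives $F-y_n=\mathcal Z$ on every trajectory. Its actions are sums of at most $2^{O(n)}$ products, each involving $T$ entries of $K$ and at most $n$ of the numbers $t_l^{\pm1}$. These products share a common denominator of polynomial length. With rounded noise, this optimal policy thus has actions whose bit length is polynomial in $n$, $\log(1/\nu)$ and the size of the input.
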